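\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Poles of the zeta functions for billiards]{An elementary proof of the
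lower bound for the number of poles of the dynamical zeta functions for
billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained proof of Petkov's theorem on the number of poles in a
strip of the dynamical zeta functions $\eta_q$ and $\eta_D$ for strictly convex
obstacles under the non-eclipse condition. The zeta functions are continued by
means of determinants of finite matrices, and the poles are counted by Cauchy
estimates. No microlocal analysis and no local trace formula are needed. The
lower bound is obtained for all large radii, and for $\eta_q$ we find a narrower
strip containing infinitely many poles.
\end{abstract}

\maketitle

\section{Introduction}

Consider $r\geq3$ pairwise disjoint compact obstacles $D_1,\dots,D_r$ in $\R^d$,
$d\geq2$, with non-empty interiors and $C^\infty$ boundaries, and call $D$ their
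union. The obstacles are strictly convex, in the usual sense that their second
fundamental forms are positive definite, and they satisfy the non-eclipse
condition
\begin{equation}\label{eq:ecl}
D_k\cap\text{convex hull}\,(D_i\cup D_j)=\emptyset,\qquad k\notin\{i,j\}.
\end{equation}
Let $\mathcal P$ be the set of oriented periodic billiard rays outside $D$,
iterated rays included. A ray $\gamma\in\mathcal P$ has period $\tau(\gamma)$,
primitive period $\tau^\sharp(\gamma)$, linearized Poincar\'e map $P_\gamma$ and
$m(\gamma)$ reflections. For $q\in\N=\{1,2,\dots\}$ and large $\Re s$ put
\[
\eta_q(s)=q\sum_{m(\gamma)\in q\N}
\frac{\tau^\sharp(\gamma)e^{-s\tau(\gamma)}}{|\det(\id-P_\gamma)|^{1/2}},\qquad
\eta_D(s)=\sum_{\gamma\in\mathcal P}(-1)^{m(\gamma)}
\frac{\tau^\sharp(\gamma)e^{-s\tau(\gamma)}}{|\det(\id-P_\gamma)|^{1/2}}.
\]
These are the dynamical zeta functions; $\eta_N=\eta_1$ corresponds to the
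Neumann problem and $\eta_D$ to the Dirichlet problem. We write $a_q$ for the
abscissa of convergence of $\eta_q$.

Chaubet and Petkov \cite{CP25} continued these series meromorphically to $\C$ and
showed that $\eta_D$ has a pole when $\partial D$ is real analytic. Petkov
\cite[Theorem 1.1]{Pet25} then proved that for every $\delta<1$ the counting
function of the poles of $\eta_q$ in a wide enough strip is not
$\mathcal O(R^\delta)$, and that the same is true for $\eta_D$ unless it is
entire. His proof uses a smooth model of the billiard flow \cite{DSW24}, its lift
to a Grassmannian bundle \cite{FT17,CP25}, the microlocal theory of open
hyperbolic systems \cite{DG16}, the local trace formula \cite{JZ17,JT25} and, for
$\eta_D$, a proposition of Ikawa \cite[Proposition 2.3]{Ika90}.

Our aim is to prove this theorem, together with the meromorphic continuation,
without any of these results. Below $\Res f$ is the set of poles of $f$, each
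pole being counted once.

\begin{theo}\label{th:1}
Let $f=\eta_q$, or let $f=\eta_D$ and assume that $\eta_D$ is not entire. There
is $C_0>0$ such that for all sufficiently large $L$ and all $R\geq R_0(L)$ we have
\begin{equation}\label{eq:main}
\sharp\{\mu\in\Res f:\ \Re\mu\geq-L,\ |\mu|\leq R\}\geq R^{1-C_0/L}.
\end{equation}
In particular, given $0<\delta<1$, for all sufficiently negative $\alpha$ the
number of poles with $\Re\mu\geq\alpha$, $|\mu|\leq R$ is not
$\mathcal O(R^\delta)$.
\end{theo}

The second assertion is Petkov's theorem. A bound valid for all large $R$ was
known for Pollicott--Ruelle resonances counted with multiplicity \cite{JT25}.
We do not address the conjecture that $\eta_D$ is never entire.

The same tools give an explicit strip. Let $b_q$ be the abscissa of convergence of
\[
\sum_{m(\gamma)\in q\N}
\frac{\tau^\sharp(\gamma)e^{-s\tau(\gamma)}}{|\det(\id-P_\gamma)|}.
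\]
Squaring the series $\eta_q$ and keeping the diagonal terms, one sees that
$b_q\leq2a_q$.

\begin{theo}\label{th:2}
For every $q\in\N$ and $\ep>0$ we have
\begin{equation}\label{eq:gap}
\sharp\{\mu\in\Res\eta_q:\ \Re\mu>a_q+(2d+1/2)(b_q-2a_q)-\ep\}=\infty.
\end{equation}
\end{theo}

\begin{rem}
The number $a_q+(2d+1/2)(b_q-2a_q)$ is at least $(2d+1/2)(b_q-2\max\{0,a_q\})$,
and the last factor is not positive. Hence Theorem \ref{th:2} contains
\cite[Theorem 1.2]{Pet25}, where $q=1$ and the constant is $2d^2+2d-1/2$. An
expression of $a_1$ and $b_1$ as pressures, which we do not need, is given in
\cite{Pet25}.
\end{rem}

The proof rests on three observations. First, on hyperplanes separating the
obstacles the billiard map increases one fixed quadratic form, and this provides
an explicit escape function. Second, the square root in the coefficients of the
zeta functions is a Gaussian integral, so that neither the unstable bundle nor the
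Grassmannian has to be introduced. Third, a high derivative of $f$ is close to a
short exponential sum, and such a sum cannot be large at one point while being
small at most points.

Several of the ideas come from earlier work. Replacing the flow by return maps
goes back to Rugh and Fried; see \cite{Jez26} for references and for growth bounds
in the Gevrey class. The quadratic form is the standard one of \cite{LW95}, the
exterior powers are those of Ruelle \cite{Rue76}, and our Gaussian operators
belong to Howe's oscillator semigroup \cite{How88}. Section 3 is a
finite-dimensional version of the decomposition of Baladi and Tsujii \cite{BT08},
with an escape function as in \cite{FRS08}. Detecting a pole by high derivatives
is Tur\'an's device \cite{Tur84}. The inequality for exponential sums is due to
Borwein and Erd\'elyi \cite{BE06}, and it takes the place of Ikawa's proposition.
The Gaussian average used for Theorem \ref{th:2} is that of Naud's appendix to
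\cite{JZ17}, as in \cite{Pet25}.

Section 2 describes the billiard map and the Gaussian weights. Section 3 contains
the continuation and the growth estimate, and Section 4 the proofs of the two
theorems. The two known lemmas that we use are proved in the Appendix.

\section{Preliminaries}

Set $n=2d-2$ and $\la s\ra=1+|s|$, and let $\nu$ be the exterior unit normal to
$\partial D$. For $i\neq j$ fix a hyperplane $\Pi_{ij}$ strictly separating $D_i$
from $D_j$, with Euclidean coordinates on it. Let $X_{ij}$ be the set of oriented
lines which meet first the interior of $D_i$ and then that of $D_j$. By
\eqref{eq:ecl}, such a line meets no third obstacle. It is determined by its point
$y\in\Pi_{ij}$ and by the component $p$, parallel to $\Pi_{ij}$, of its unit
direction $\theta$. The coordinates $x=(y,p)$ identify $X_{ij}$ with a bounded
open subset of $\R^n$. After translations and a common dilation, which do not
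change the Jacobian matrices below, we may regard the $X_{ij}$ as disjoint subsets
of $(0,1)^n\subset\T^n=\R^n/\Z^n$.

A line $x\in X_{ij}$ enters $D_j$ transversally at a point $\omega$ and is
reflected there. If the reflected line lies in some $X_{jk}$, we call it
$Tx=(y',p')$. Thus
\begin{equation}\label{eq:refl}
\omega=y+t\theta,\qquad\theta'=\theta+\lambda\nu(\omega),\qquad
y'=\omega+t'\theta',\qquad t,\lambda,t'>0.
\end{equation}
The map $T$ and the length $\ell=t+t'$ are smooth on an open set $Y$, and
$\ell\geq\ell_0>0$. A ray $\gamma$ with $m$ reflections corresponds to
$m\tau^\sharp(\gamma)/\tau(\gamma)$ fixed points $x$ of $T^m$, and every fixed
point arises in this way. At these points $DT^m(x)$ represents $P_\gamma$ and
$\ell_m(x):=\sum_{j=0}^{m-1}\ell(T^jx)=\tau(\gamma)$.

\begin{lemm}\label{le:per}
The periodic points of $T$ lie in a compact set $K\subset Y$, and $T^m$ has at
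most $r^m$ fixed points.
\end{lemm}

\begin{proof}
Consider the sequences $(\omega_j)_{j\in\Z}$ in $\partial D$, with consecutive
points on different obstacles, such that the unit vectors $\theta_j$ pointing from
$\omega_j$ to $\omega_{j+1}$ satisfy
$\theta_j-\theta_{j-1}=\lambda_j\nu(\omega_j)$ with $\lambda_j\geq0$. They form a
compact set in the product topology. By \eqref{eq:ecl} we have $\lambda_j\neq0$, so
$\theta_j\cdot\nu(\omega_j)=-\theta_{j-1}\cdot\nu(\omega_j)=\lambda_j/2>0$. Hence
the lines $\omega_0\omega_1$ belong to $Y$, and they form the required set $K$.

The length $\sum|\omega_{j+1}-\omega_j|$ of a closed polygon is a convex function
on $D_{i_1}\times\dots\times D_{i_m}$. At a periodic ray its gradient is
$(-\lambda_j\nu(\omega_j))_j$, so by strict convexity of the obstacles the ray is
its unique minimum. Thus a fixed point of $T^m$ is determined by
$(i_1,\dots,i_m)$.
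\end{proof}

Write tangent vectors as $w=(u,v)\in\R^{d-1}\times\R^{d-1}$, put
$DT(x)w=(u',v')$, and let $Q(u,v)=u\cdot v$.

\begin{lemm}\label{le:mon}
For $x\in Y$ the bilinear form $H_x(w_1,w_2)=u_1'\cdot v_2'-u_1\cdot v_2$ is
symmetric and positive definite. Moreover, $DT(x)$ is symplectic and
\begin{equation}\label{eq:Q}
Q(DT(x)^\top\zeta)>Q(\zeta),\qquad\zeta\in\R^n\setminus\{0\}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\delta_1,\delta_2$ be the derivatives along $w_1,w_2$. Then
$u_1\cdot v_2=\delta_1y\cdot\delta_2\theta$, and similarly after the reflection.
Differentiating \eqref{eq:refl} and using $\delta\theta\perp\theta$,
$\delta\omega\perp\nu$, $\delta\theta'\perp\theta'$, we find
\[
H_x(w_1,w_2)=t\,\delta_1\theta\cdot\delta_2\theta
+\lambda\,\delta_1\omega\cdot d\nu(\delta_2\omega)
+t'\,\delta_1\theta'\cdot\delta_2\theta'.
\]
This form is symmetric and non-negative. If $H_x(w,w)=0$, then
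$\delta\theta=\delta\omega=0$. Then $\delta y$ is parallel both to $\theta$ and to
$\Pi_{ij}$, so $w=0$.

Let $P=DT(x)$ and $J(u,v)=(-v,u)$. The symmetry of $H_x$ means that
$P^\top JP=J$. For $\zeta=JPw$ we get $P^\top\zeta=Jw$, and $Q\circ J=-Q$ gives
$Q(P^\top\zeta)-Q(\zeta)=H_x(w,w)$.
\end{proof}

If $u=u'=0$, then $H_x(w,w)=0$ and $w=0$. Therefore the block
$B(x)=\partial u'/\partial v$ of $DT(x)$ is invertible, and $(u,u')$ are linear
coordinates for $w$. From now on $H_x(u,u')$ denotes the quadratic form $H_x(w,w)$
in these coordinates. By the definition of $H_x$,
\begin{equation}\label{eq:gen}
\partial_uH_x=-2v,\qquad\partial_{u'}H_x=2v'.
\end{equation}
The following identity is Hill's formula \cite[Theorem 2.1]{BoT10}; see the
Appendix.

\begin{lemm}\label{le:hill}
Let $T^mx=x$ and $x_j=T^jx$. Let $\Hc$ be the symmetric matrix of the quadratic
form $\sum_{j\in\Z/m\Z}H_{x_j}(u_j,u_{j+1})$ on $(\R^{d-1})^m$. Then
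\[
\det(\id-DT^m(x))=(-1)^{d-1}\det\Hc\,\prod_j\det B(x_j).
\]
\end{lemm}

The forms $H_x$ are uniformly positive on $K$. So Lemmas \ref{le:per} and
\ref{le:hill} give constants $C,h>0$ with
\begin{equation}\label{eq:rough}
C^{-m(\gamma)}\leq|\det(\id-P_\gamma)|\leq C^{m(\gamma)},\qquad
\sharp\{\gamma:\ \tau(\gamma)\leq\tau\}\leq e^{h\tau}\quad(\tau\geq0),
\end{equation}
and the series of Section 1 converge absolutely for large $\Re s$. Considering the
iterates of the shortest segment between $D_1$ and $D_2$, we see that $a_q$ and
$b_q$ are finite.

We now introduce the weights. Let $G(x)$ be the operator on $L^2(\R^{d-1})$ with
kernel
\[
\sgn(\det B(x))\,|\det B(x)|^{-1/2}\,e^{-\pi H_x(u,u')}.
\]
Fix $\chi\in C_c^\infty(Y)$ equal to $1$ on $K$ and set
\[
g^\pm(x)=\chi(x)\Bigl(\bigoplus_{(-1)^{k+d-1}=\pm1}\wedge^kDT(x)^\top\Bigr)
\otimes G(x),\qquad g_m^\pm(x)=g^\pm(x)\cdots g^\pm(T^{m-1}x).
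\]
The kernel of $\chi(x)G(x)$ is a Schwartz function depending smoothly on $x$, so
its Hermite coefficients decay rapidly \cite[Theorem V.13]{RS80}. Use the Hermite
functions, ordered by degree, tensored with a basis of the first factor. Then
$g^\pm$ becomes a matrix $(g^\pm_{ab})_{a,b\in\N}$ with
\begin{equation}\label{eq:decay}
\|g^\pm_{ab}\|_{C^N}\leq C_N(a+b)^{-N}\qquad\text{for every }N.
\end{equation}

\begin{lemm}\label{le:gauss}
If $T^mx=x$, then $\tr g_m^+(x)-\tr g_m^-(x)=|\det(\id-DT^m(x))|^{1/2}$.
\end{lemm}

\begin{proof}
Put $\Delta=(-1)^{d-1}\det(\id-DT^m(x))$. The exterior powers contribute the factor
$\sum_k(-1)^{k+d-1}\tr\wedge^kDT^m(x)^\top=\Delta$. Since
$\int e^{-\pi u\cdot\Hc u}du=(\det\Hc)^{-1/2}$, Lemma \ref{le:hill} shows that
$\tr\bigl(G(x_0)\cdots G(x_{m-1})\bigr)=\sgn(\Delta)|\Delta|^{-1/2}$.
\end{proof}

\section{Growth of the dynamical determinants}

Define
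\[
S_m^\pm(s)=\sum_{T^mx=x}\frac{e^{-s\ell_m(x)}\tr g_m^\pm(x)}{|\det(\id-DT^m(x))|},
\qquad Z_\pm(z,s)=\exp\Bigl(-\sum_{m\geq1}\frac{z^m}{m}S_m^\pm(s)\Bigr).
\]
By Lemma \ref{le:per}, \eqref{eq:rough} and \eqref{eq:decay}, we have
$|S_m^\pm(s)|\leq C^me^{-m\ell_0\Re s}$ for $\Re s\geq0$. Fix
$\sigma_0>\max\{0,a_1\}$ so large that $|S_m^\pm(s)|\leq4^{-m}$ for
$\Re s\geq\sigma_0$. For such $s$ and $|z|\leq2$ we have $|\log Z_\pm|\leq1$, and
for $|z|\leq1$ Lemma \ref{le:gauss} yields
\begin{equation}\label{eq:logder}
\partial_s\log\frac{Z_+(z,s)}{Z_-(z,s)}=\sum_{\gamma\in\mathcal P}
\frac{z^{m(\gamma)}\tau^\sharp(\gamma)e^{-s\tau(\gamma)}}
{|\det(\id-P_\gamma)|^{1/2}}.
\end{equation}

\begin{theo}\label{th:det}
The functions $Z_\pm$ extend holomorphically to $\{|z|<2\}\times\C$, and for every
$A>0$
\begin{equation}\label{eq:growth}
\log|Z_\pm(z,s)|\leq C_A\la s\ra^{2d},\qquad|z|<2,\quad\Re s\geq-A.
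\end{equation}
\end{theo}

\begin{proof}
We omit the sign $\pm$. Throughout $\Re s\geq-A$, and the constants may depend on
$A$.

{\bf Step 1. Finite matrices.} For indices $\alpha=(\xi,a)$, $\beta=(\zeta,b)$ in
$\Z^n\times\N$ put $|\alpha|=|\xi|+a$ and
\[
M_{\alpha\beta}=\int e^{-s\ell(x)}g_{ab}(x)\,
e^{2\pi i(\zeta\cdot Tx-\xi\cdot x)}\,dx.
\]
This is the matrix of the operator
$\phi\mapsto e^{-s\ell}g\,(\phi\circ T)$ on $L^2(\T^n;l^2)$. Since $T$ is a local
diffeomorphism and $g$ has compact support, $\|M\|\leq C$. Choose
$\psi\in C_c^\infty(\R^n;[0,1])$ with $\psi(0)=1$. Let $M^\Lambda$ be the finite
matrix with entries $M_{\alpha\beta}\psi(\zeta/\Lambda)$, where
$\xi,\zeta\in\Lambda\supp\psi$ and $a,b\leq\Lambda$. Then
$\|M^\Lambda\|\leq\|M\|$. With
$\Psi_\Lambda(x)=\sum_\xi\psi(\xi/\Lambda)e^{2\pi i\xi\cdot x}$ and $j\in\Z/m\Z$,
\[
\tr(M^\Lambda)^m=\int\prod_j\Psi_\Lambda(Tx_j-x_{j+1})\,e^{-s\ell(x_j)}
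\sum_{a_0,\dots,a_{m-1}\leq\Lambda}\ \prod_jg_{a_ja_{j+1}}(x_j)\,
dx_0\cdots dx_{m-1}.
\]
By Poisson summation, $\Psi_\Lambda^{\otimes m}$ has integral $1$, is bounded in
$L^1(\T^{nm})$, and tends to $0$ uniformly outside every neighborhood of $0$. The
map $(x_j)\mapsto(Tx_j-x_{j+1})$ vanishes only at the finitely many cycles, where
its Jacobian is $\det(\id-DT^m(x_0))\neq0$. The sum over $(a_j)$ converges
uniformly by \eqref{eq:decay}. A change of variables near each cycle now gives
\begin{equation}\label{eq:trace}
\lim_{\Lambda\to\infty}\tr(M^\Lambda)^m=S_m(s).
\end{equation}

{\bf Step 2. The escape function.} Let $\rho=(|\xi|^2+|\zeta|^2)^{1/2}$. By
\eqref{eq:Q}, the function
$\max\{Q(\xi)-Q(\zeta),\,|DT(x)^\top\zeta-\xi|\}$ is positive on the compact set
$\supp\chi\times\{\rho=1\}$. By homogeneity, there is $\ep>0$ such that for all
$\xi,\zeta$
\[
Q(\xi)-Q(\zeta)\geq\ep\rho^2\qquad\text{or}\qquad
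|DT(x)^\top\zeta-\xi|\geq\ep\rho\quad\text{on }\supp\chi.
\]
Introduce the integer-valued function
\[
E(\xi)=\lfloor2\ep^{-1}\arsinh Q(\xi)\rfloor=\mathcal O(\log(2+|\xi|)).
\]
If $\rho\geq1$, the derivative of $\arsinh$ is at least $1/(2\rho^2)$ on
$[-\rho^2/2,\rho^2/2]$, so the first alternative implies $E(\xi)>E(\zeta)$.
Consequently, if $E(\xi)\leq E(\zeta)$ and $\rho\neq0$, the phase in
$M_{\alpha\beta}$ has gradient of size at least $\ep\rho$. Each integration by
parts gains a factor $\mathcal O(\la s\ra/\rho)$. Together with \eqref{eq:decay},
which also covers $\rho=0$, this gives for every $N$
\begin{equation}\label{eq:nonstat}
|M_{\alpha\beta}|\leq C_N\la s\ra^N(|\alpha|+|\beta|)^{-N}
\qquad\text{if }E(\xi)\leq E(\zeta).
\end{equation}

{\bf Step 3. Hadamard's inequality.} The matrix $M^\Lambda$ is similar to the one
with entries $e^{-k(E(\xi)-E(\zeta))}M^\Lambda_{\alpha\beta}$. Write the latter as
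$U+V$, where $U$ consists of the entries with $E(\xi)>E(\zeta)$. Then $U$ is
nilpotent. The part of $M^\Lambda$ with $E(\xi)-E(\zeta)=j$ is an orthogonal direct
sum of blocks of $M^\Lambda$, so its norm is at most $\|M\|$. Hence
$\|U\|\leq\|M\|\sum_{j\geq1}e^{-kj}\leq1/4$ for a large $k=k(A)$, which we fix.

There is an integer $\kappa=\kappa(A)$ with
$e^{k|E(\xi)-E(\zeta)|}\leq(|\alpha|+|\beta|)^\kappa$. The index set has dimension
$2d-1$, so $\sum_\alpha|\alpha|^{-2d}<\infty$. By \eqref{eq:nonstat} with
$N=4d(\kappa+2d)$, the columns $V_\beta$ of $V$ satisfy
\[
\|V_\beta\|\leq C\la s\ra^N|\beta|^{\kappa+2d-N},\qquad\text{hence}\qquad
\|V_\beta\|^{2d/N}\leq C\la s\ra^{2d}|\beta|^{1/2-2d}.
\]
For $|z|\leq2$ we have $\det(\id-zU)=1$ and $\|z(\id-zU)^{-1}\|\leq4$. Hadamard's
inequality and the bound $\log(1+4y)\leq Cy^{2d/N}$, $y\geq0$, give
\begin{align*}
\log|\det(\id-zM^\Lambda)|&=\log|\det(\id-z(\id-zU)^{-1}V)|\\
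&\leq\sum_\beta\log(1+4\|V_\beta\|)\leq C\la s\ra^{2d},
\end{align*}
with $C$ independent of $\Lambda$.

By Montel's theorem, a subsequence of the entire functions
$\det(\id-zM^\Lambda)$ of $(z,s)$ converges locally uniformly on
$\{|z|<2\}\times\C$, and the limit satisfies \eqref{eq:growth}. The Taylor
coefficients in $z$ are universal polynomials in the traces $\tr(M^\Lambda)^m$.
So by \eqref{eq:trace} the limit equals $Z(z,s)$ for $\Re s\geq\sigma_0$.
\end{proof}

From now on $f$ is $\eta_q$ or $\eta_D$, and we write
$f(s)=\sum_\gamma c_\gamma e^{-s\tau(\gamma)}$. Put
$F_\pm(s)=\prod_{z^q=1}Z_\pm(z,s)$ in the first case and $F_\pm(s)=Z_\pm(-1,s)$ in
the second. By \eqref{eq:logder}, $f=F'/F$ with $F=F_+/F_-$. Thus $f$ is
meromorphic in $\C$ with simple poles, which are the zeros and poles of $F$.

\begin{lemm}\label{le:cauchy}
Let $\sigma\geq\sigma_0$ and $\rho>0$. There is $C>0$ such that, whenever $f$ has no
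pole in the disc $|s-\sigma-it|\leq\rho$, we have
\[
\frac{|f^{(k)}(\sigma+it)|}{k!}\leq C(k+1)\rho^{-k}\la t\ra^{2d},\qquad k\geq0.
\]
\end{lemm}

\begin{proof}
The function $\log F$ has a holomorphic branch near the disc. Its Taylor
coefficient of order $k+1$ at the centre is $2\rho^{-k-1}$ times a Fourier
coefficient of $\log|F|$ on the boundary circle. So it suffices to bound the mean
of $|u|$ on this circle by $C\la t\ra^{2d}$, for $u=\log|F_\pm|$. Write
$|u|=2\max\{u,0\}-u$. The first term is bounded by \eqref{eq:growth}. By
subharmonicity, the mean of $u$ is at least $u(\sigma+it)\geq-C$.
\end{proof}

\section{Strips containing infinitely many poles}

We need the following inequality of Borwein and Erd\'elyi \cite{BE06}, proved in
the Appendix. It requires no separation of the frequencies.

\begin{lemm}\label{le:nik}
If $p(t)$ is a linear combination of at most $N$ exponentials $e^{i\lambda t}$, then
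\[
|p(t_0)|^2\leq\frac NR\int_{t_0-R}^{t_0+R}|p(t)|^2dt,\qquad t_0\in\R,\ R>0.
\]
\end{lemm}

\begin{proof}[Proof of Theorem $\ref{th:1}$]
The function $f$ has a pole $\mu_0$. For $\eta_D$ this is the assumption. For
$\eta_q$ it is Landau's theorem that a Dirichlet series with non-negative
coefficients is singular at its abscissa of convergence
\cite[Theorem 10]{HR15}. Fix $L\geq1$; the constants $c,C>0$ below may depend on
$L$, but not on $k$ and $R$. Put $\sigma=\sigma_0+L$ and
\[
f_k(t)=\frac{L^k}{k!}f^{(k)}(\sigma+it)
=\sum_\gamma c_\gamma e^{-(\sigma_0+it)\tau(\gamma)}\,
\frac{(-L\tau(\gamma))^k}{k!}e^{-L\tau(\gamma)}.
\]
We have $y^ke^{-y}/k!\leq1$ for $y\geq0$, and
$y^ke^{-y}/k!\leq2^ke^{-y/2}\leq2^{-k}$ for $y\geq4k$. Therefore, if $p_k$ is the
part of the sum with $\tau(\gamma)\leq4k/L$, then
\begin{equation}\label{eq:a}
|f_k(t)|\leq C,\qquad|f_k(t)-p_k(t)|\leq C2^{-k},\qquad t\in\R.
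\end{equation}
By \eqref{eq:rough}, $p_k$ has at most $e^{4hk/L}$ terms.

Next we show that $f_k$ is large at one point. All poles lie to the left of the
line $\Re s=\sigma$, so at most one point of this line is equidistant from two
given poles. Hence we can choose $t_0$ with $|t_0-\Im\mu_0|\leq1$ such that exactly
one pole is nearest to $\sigma+it_0$. Its distance from this point is at most
$L+C_1$, where $C_1=\sigma_0-\Re\mu_0+1$. This pole dominates the Taylor
coefficients of $f$, so for all large $k$
\begin{equation}\label{eq:b}
|f_k(t_0)|\geq c(1+C_1/L)^{-k}\geq ce^{-C_1k/L}.
\end{equation}

On the other hand, $f_k$ is small away from the poles. Let $\mathcal N$ be the
number of poles with $\Re\mu\geq-L$, $|\mu|\leq2R$. For large $R$ and
$|t-t_0|\leq R$, the disc $|s-\sigma-it|\leq2L$ lies in this region. It contains a
pole only for a set of $t$ of measure at most $4L\mathcal N$. For the remaining
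$t$, Lemma \ref{le:cauchy} gives $|f_k(t)|\leq Ck2^{-k}R^{2d}$. With
\eqref{eq:a} we obtain
\[
\frac1R\int_{t_0-R}^{t_0+R}|p_k(t)|^2dt
\leq C\Bigl(\frac{\mathcal N}R+k^24^{-k}R^{4d}\Bigr).
\]
Apply Lemma \ref{le:nik} to $p_k$ and use \eqref{eq:a} and \eqref{eq:b}. With
$C_2=2C_1+4h$, which does not depend on $L$, this yields
\[
ce^{-C_2k/L}\leq\frac{\mathcal N}R+k^24^{-k}R^{4d}.
\]
Take $k=\lceil4d\log R\rceil$, so that the last term is at most $k^2(e/4)^k$. If
$C_2/L<\log(4/e)$, this term is negligible compared with the left hand side as
$R\to\infty$. Hence $\mathcal N\geq cR^{1-4dC_2/L}$ for all large $R$, and
\eqref{eq:main} holds with $C_0=5dC_2$. For the last assertion of the theorem,
choose $L>C_0/(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:2}$]
Suppose that $f=\eta_q$ has finitely many poles with $\Re s>\sigma_*$. We must show
that $\sigma_*\geq a_q+(2d+1/2)(b_q-2a_q)$. Since $b_q\leq2a_q$, we may assume that
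$\sigma_*<a_q$. Choose $\sigma_*<\sigma<a_q<a<\sigma_0$ with no pole on the line
$\Re s=\sigma$. Apply Lemma \ref{le:cauchy} with centres on $\Re s=\sigma_0$ and a
radius between $\sigma_0-\sigma$ and $\sigma_0-\sigma_*$. Summing the Taylor series,
we get $|f(s)|\leq C\la s\ra^{2d}$ for $\sigma\leq\Re s\leq\sigma_0$ and large
$|\Im s|$.

Put $e_\gamma=c_\gamma e^{-a\tau(\gamma)}\geq0$. For $x\geq0$ consider
\[
I(x,t)=\sum_\gamma e_\gamma e^{-(\tau(\gamma)-x)^2}e^{-it\tau(\gamma)}
=\frac1{2i\sqrt\pi}\int_{\Re w=0}f(a+it+w)e^{w^2/4+wx}dw.
\]
Moving the contour to $\Re w=\sigma-a$, we cross finitely many poles, all with
$\Re w<0$. Hence
\[
|I(x,t)|\leq C\la t\ra^{-1}+Ce^{-(a-\sigma)x}\la t\ra^{2d}.
\]
The Fourier transform of a Gaussian is positive. So we may drop the off-diagonal
terms in $|I|^2$ and obtain, for $R\geq1$,
\[
\sum_\gamma e_\gamma^2e^{-2(\tau(\gamma)-x)^2}
\leq\frac1{R\sqrt\pi}\int_\R|I(x,t)|^2e^{-t^2/R^2}dt
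\leq\frac CR+CR^{4d}e^{-2(a-\sigma)x}.
\]
For $R=e^{\vartheta x}$ with $\vartheta=(a-\sigma)/(2d+1/2)$, the right hand side is
$\mathcal O(e^{-\vartheta x})$. Letting $x$ run over the integers, we deduce that
$\sum e_\gamma^2e^{\vartheta'\tau(\gamma)}<\infty$ for every
$\vartheta'<\vartheta$. Since $\tau^\sharp(\gamma)\geq\ell_0$, this implies
$b_q\leq2a-\vartheta$, that is, $\sigma\geq a+(2d+1/2)(b_q-2a)$. It remains to let
$a\downarrow a_q$ and $\sigma\downarrow\sigma_*$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma $\ref{le:hill}$]
Let $w_j=(u_j,v_j)$ and $DT(x_j)w_j=(u_j',v_j')$ for $j\in\Z/m\Z$. Consider the
linear map $(u,v)\mapsto(\phi,\phi')$, where $\phi_j=u_j'-u_{j+1}$ and
$\phi_j'=v_j'-v_{j+1}$. By block elimination its determinant is
$\det(\id-DT^m(x))$; no sign appears because $n$ is even. We factor it through
$(u,v)\mapsto(u,\phi)$, which has determinant $\prod_j\det B(x_j)$. When $\phi=0$,
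formula \eqref{eq:gen} gives $\phi'_j=(\Hc u)_{j+1}$. So the second factor
$(u,\phi)\mapsto(\phi,\phi')$ has the matrix
\[
\begin{pmatrix}0&\id\\ S\Hc&*\end{pmatrix},
\]
where $S$ is the cyclic shift of $(\R^{d-1})^m$. Its determinant is
\[
(-1)^{m(d-1)}(-1)^{(m-1)(d-1)}\det\Hc=(-1)^{d-1}\det\Hc.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma $\ref{le:nik}$]
Let $(\phi_j)$ be a basis of the span of the given exponentials, orthonormal in
$L^2(-R/2,R/2)$. The integral of $\sum|\phi_j|^2$ over this interval is at most $N$,
so $\sum|\phi_j(t_*)|^2\leq N/R$ for some $|t_*|\leq R/2$. The translate
$p(\cdot+t_0-t_*)$ lies in the same span, and the Cauchy--Schwarz inequality at the
point $t_*$ gives
\[
|p(t_0)|^2\leq\frac NR\int_{-R/2}^{R/2}|p(t+t_0-t_*)|^2dt
\leq\frac NR\int_{t_0-R}^{t_0+R}|p(t)|^2dt.\qedhere
\]
\end{proof}

\end{document}
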